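\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tube}{\mathcal{T}_\eps}
\newcommand{\Of}{\Omega_{\mathrm f}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the NLS limit\\ for bosons in a quantum waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von Keler and Teufel proved that a Bose--Einstein condensate in a thin, bent and
twisted tube follows a cubic Schr\"odinger equation on the line, in the joint
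limit of many particles and vanishing width. We give a short and self-contained
proof of their theorem. It rests on one observation: the expected logarithm of the
number of particles outside the condensate changes at a rate controlled by the
energy per particle. This replaces both the Gr\"onwall argument and the refined
kinetic energy estimate of the original proof. The same argument covers
interactions of either sign, all scaling exponents $\beta\in(0,1)$, and initial
energies that are merely bounded.
\end{abstract}

\section{Introduction}

Let $N$ bosons move in a tube $\tube\subset\R^3$ of width $\eps$ around a curve
$c$, with Dirichlet conditions at the walls and Hamiltonian
\begin{equation}\label{Htube}
 \sum_{i=1}^N\big(-\Delta_{z_i}+V(t,z_i)\big)+\frac{\eps^2}{N}\sum_{i<j}w_\mu(z_i-z_j),
 \qquad w_\mu:=\mu^{-3}w(\cdot/\mu),\quad \mu:=\Big(\frac{\eps^2}{N}\Big)^{\beta}.
\end{equation}
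Suppose that initially almost all particles occupy the state $\Phi_0\chi$, where
$\Phi_0$ is a function along the curve and $\chi$ is the ground state of the
cross-section. Von Keler and Teufel \cite{vKT} showed that, as $N\to\infty$ and
$\eps\to0$, almost all particles occupy $\Phi(t)\chi$ at time $t$, where
\begin{equation}\label{NLS}
 \im\,\partial_t\Phi=\big(-\partial_x^2+V_{\rm geom}(x)+V(t,c(x))+b|\Phi|^2\big)\Phi,
 \qquad \Phi(0)=\Phi_0 .
\end{equation}
The potential $V_{\rm geom}$ comes from bending and twisting, and the constant $b$
depends on which of $\mu$ and $\eps$ shrinks faster. The purpose of this note is
to give a simpler proof.

We first describe the idea informally. If $u$ is a second solution of the
equation in \eqref{NLS}, the embedding $H^1(\R)\subset L^\infty(\R)$ gives
\[
 \tfrac{\mathrm d}{\mathrm dt}\|u-\Phi\|^2\le C\big(1+\|u\|_{H^1}^2\big)\,\|u-\Phi\|^2 .
\]
A many-body state behaves like a random $u$ of which only the mean energy is
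known. The two factors on the right may be correlated, so Gr\"onwall's lemma does
not apply to the mean of this inequality. The obstacle disappears if one divides
by $\delta+\|u-\Phi\|^2$ before averaging: the mean of
$\log(1+\|u-\Phi\|^2/\delta)$ grows at most linearly in time, uniformly in
$\delta$. We prove the many-body version of this statement, in which the fraction
$k/N$ of particles outside the condensate takes the place of $\|u-\Phi\|^2$.

The proof in \cite{vKT} uses the counting method of Pickl \cite{Pic08,Pic11,KP}
with a regularised weight $\sqrt{k/N}$. To close a Gr\"onwall estimate, it adds
the difference of the many-body and effective energies to the counting
functional, and shows that the kinetic energy of the excited particles is
\emph{small} in terms of this sum \cite[Lemma 4.7]{vKT}. The same scheme underlies
the work of Bo{\ss}mann \cite{Bos} on straight traps with $\beta\in(0,1)$ and that
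of Rosenzweig \cite{Ros} on the Lieb--Liniger model. With a logarithmic weight we
only need the kinetic energy to be \emph{bounded}, which follows directly from the
energy balance. We also avoid the Taylor expansion of the interaction in
\cite[Lemma 4.4]{vKT}, by evaluating the mean field as a convolution in $\R^3$.

Among related results, Chen and Holmer \cite{CH} treat attractive interactions in
a straight harmonic trap for $\beta<3/7$ through the BBGKY hierarchy. Bo{\ss}mann
and Teufel \cite{BT} treat straight traps for $\beta=1$, a case that we do not
cover. For a fixed form-bounded interaction and without a confinement limit,
Liard \cite{Lia} showed by means of Wigner measures that bounded energy suffices
for the mean-field limit.

Several ingredients below are borrowed. The counting projections and the splitting
into three terms are Pickl's. Our bound on the term II adapts an argument of
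Knowles and Pickl \cite{KP}, who control the regular part of an interaction by
permutation symmetry and its singular part by kinetic energy. The logarithmic
functional is modelled on the one that Crippa and De Lellis \cite{CDL} used for
flows of Sobolev vector fields. Its use as a counting weight is, to our knowledge,
new.

\section{Main result}

Let $c:\R\to\R^3$ be parametrised by arc length, and let $(\tau=c',e_1,e_2)$ be a
parallel orthonormal frame along it, so that $e_j'=-\kappa_j\tau$ with
$\kappa_j=c''\cdot e_j$. Put $\kappa=(\kappa_1,\kappa_2)$. Given a cross-section
$\Of\subset\R^2$ and a twisting angle $\theta:\R\to\R$, write $T_\theta$ for the
planar rotation by $\theta$ and set
\[
 f_\eps(r):=c(x)+\eps\sum_{j=1}^2\big(T_{\theta(x)}y\big)_j\,e_j(x),
 \qquad r=(x,y)\in\Omega:=\R\times\Of .
\]
Under assumption {\bf A1} below and for small $\eps$, this is a diffeomorphism
onto the waveguide $\tube:=f_\eps(\Omega)$. For a function $g$ on $\Omega$ we write
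$\tilde g$ for $g\circ f_\eps^{-1}$, extended by zero to $\R^3$. Let
\[
 L:=y_1\partial_{y_2}-y_2\partial_{y_1},\qquad D:=\partial_x-\theta'(x)L,\qquad
 \rho:=1-\eps\,\kappa(x)\cdot T_{\theta(x)}y .
\]
Norms without a label are $L^2$-norms or operator norms. The following computation
is standard, see e.g.\ \cite{KS}.

\begin{lem}\label{lem:coord}
The Jacobian of $f_\eps$ is $\eps^2\rho$, and for $g\in H^1_0(\Omega)$
\begin{equation}\label{grad}
 \|\nabla\tilde g\|^2=\int_\Omega\big(\eps^2\rho^{-2}|Dg|^2+|\nabla_yg|^2\big)\rho\dd r .
\end{equation}
In terms of $u=\eps\sqrt\rho\,g$, which has the same $L^2$-norm as $\tilde g$, this
equals
\begin{equation}\label{form}
 \Big\|\rho^{-1}\Big(Du-\frac{D\rho}{2\rho}u\Big)\Big\|^2+\eps^{-2}\|\nabla_yu\|^2
 -\Big\langle u,\frac{|\kappa|^2}{4\rho^2}u\Big\rangle .
\end{equation}
\end{lem}

\begin{proof}
The vectors $(\partial_x-\theta'L)f_\eps=\rho\tau$, $\partial_{y_1}f_\eps$ and
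$\partial_{y_2}f_\eps$ are orthogonal, with lengths $\rho$, $\eps$ and $\eps$. This
gives the Jacobian and \eqref{grad}. After the substitution, the second term of
\eqref{grad} is $\eps^{-2}\|\nabla_yu-au\|^2$ with $a=\nabla_y\rho/(2\rho)$. Expand
the square and integrate by parts. Since $\rho$ is affine in $y$, we have
$\operatorname{div}_ya+|a|^2=-\eps^2|\kappa|^2/(4\rho^2)$, and \eqref{form} follows.
\end{proof}

As in \cite{vKT} we work on $\Omega$ and include a transverse potential
$\eps^{-2}V^\perp(y)$. Let $E_0$ be the lowest Dirichlet eigenvalue of
$-\Delta_y+V^\perp$ on $\Of$, let $\chi$ be a real normalised eigenfunction for it,
and put
\[
 h^\perp:=-\Delta_y+V^\perp-E_0\ge0,\qquad V_\eps(t,r):=V(t,f_\eps(r)),\qquad
 V_0(t,x):=V(t,c(x)).
\]
Let $h(t)$ be the sum of the operator with form \eqref{form} and the potential
$\eps^{-2}(V^\perp-E_0)+V_\eps(t)$. Up to the constant $NE_0/\eps^2$, which only
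changes a phase, the Hamiltonian is then
\[
 H(t)=\sum_{i=1}^Nh_i(t)+\frac1{N-1}\sum_{i<j}W_{ij},\qquad
 W(r,r'):=\frac{N-1}{N}\,\eps^2\,w_\mu\big(f_\eps(r)-f_\eps(r')\big).
\]
Subscripts indicate the particles on which an operator acts. We make the following
assumptions.

\begin{itemize}
\item[\bf A1] \emph{Waveguide}: $\Of$ is open and bounded, $c'\in C^5_{\rm b}$ and
$\theta\in C^5_{\rm b}$. There are $c_1,c_2>0$ with
$|c(x)-c(x')|\ge\min\{c_1|x-x'|,c_2\}$ for all $x,x'$.
\item[\bf A2] \emph{Interaction}: $w$ is real and even, $w\in L^2(\R^3)$ and
$(1+|z|)w\in L^1(\R^3)$.
\item[\bf A3] \emph{External potentials}: $V$ is real and $t\mapsto V(t)\in L^\infty$
is differentiable. Moreover $V(t)\in C^4_{\rm b}(\R^3)$ and
$\dot V(t)\in C^1_{\rm b}(\R^3)$, with norms locally bounded in $t$. The potential
$V^\perp$ is real and has relative bound less than one with respect to the
Dirichlet Laplacian on $\Of$. The eigenvalue $E_0$ is simple.
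\end{itemize}

\begin{defn}
Let $\beta\in(0,1)$. A sequence $(N,\eps)\to(\infty,0)$ is {\bf admissible} if
$\eps^2/\mu\to0$. It is {\bf moderately confining} if also $\mu/\eps\to0$, and
{\bf strongly confining} if $\eps/\mu\to0$.
\end{defn}

The coefficients in \eqref{NLS} are
\[
 V_{\rm geom}:=-\frac{|\kappa|^2}4+|\theta'|^2\|L\chi\|^2,\qquad
 b:=\begin{cases}\int_{\R^3}w\,\int_{\Of}\chi^4&\text{for moderate confinement,}\\
 0&\text{for strong confinement.}\end{cases}
\]
The two energies per particle are
\[
 E^\psi(t):=\tfrac1N\langle\psi,H(t)\psi\rangle,\qquad
 E^\Phi(t):=\big\langle\Phi,\big(-\partial_x^2+V_{\rm geom}+V_0(t)+\tfrac b2|\Phi|^2\big)\Phi\big\rangle .
\]
For $\psi\in L^2(\Omega^N)$ let $\gamma_M$ be the partial trace of
$|\psi\rangle\langle\psi|$ over the particles $M+1,\dots,N$.

\begin{itemize}
\item[\bf A4] \emph{Initial data}: $\Phi_0\in H^2(\R)$ is normalised. Along an
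admissible sequence that is moderately or strongly confining, the states
$\psi(0)=\psi^{N,\eps}(0)\in D(H(0))$ are symmetric and normalised, and
\[
 \Tr\big|\gamma_1(0)-|\Phi_0\chi\rangle\langle\Phi_0\chi|\big|\to0,\qquad
 \sup_{(N,\eps)}E^{\psi(0)}(0)<\infty .
\]
\end{itemize}

Let $\psi(t)$ solve $\im\dot\psi=H(t)\psi$, let $\Phi(t)$ solve \eqref{NLS}, and put
$\ph(t):=\Phi(t)\chi$. Appendix~\ref{app} recalls why both solutions are global,
with $\Phi\in C(\R;H^2)\cap C^1(\R;L^2)$, and why
\begin{equation}\label{balance}
 \tfrac{\mathrm d}{\mathrm dt}E^{\psi(t)}(t)=\Tr\big(\dot V_\eps\,\gamma_1\big),\qquad
 \tfrac{\mathrm d}{\mathrm dt}E^{\Phi(t)}(t)=\langle\ph,\dot V_0\,\ph\rangle .
\end{equation}

\begin{thm}\label{thm}
Let $\beta\in(0,1)$ and assume {\bf A1}--{\bf A4}. Then for every $M\in\N$, along
the sequence in {\bf A4} and locally uniformly in $t\in\R$,
\[
 \Tr\Big|\gamma_M(t)-|\ph(t)\rangle\langle\ph(t)|^{\otimes M}\Big|\to0 .
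\]
If in addition $E^{\psi(0)}(0)\to E^{\Phi_0}(0)$, then also
$E^{\psi(t)}(t)\to E^{\Phi(t)}(t)$ locally uniformly in $t$.
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item This contains \cite[Theorem 1]{vKT}, where $V_0$ is written $V(t,x,0)$. That
theorem assumes in addition that $\beta<1/3$, that $\eps^{4/3}/\mu\to0$, that
$w\ge0$ and that the initial energies converge. For bent or twisted tubes it also
takes $w$ radial, $C^2$ and compactly supported. That the sign condition can be
relaxed was suggested in \cite[Remark 2(b)]{vKT}.
\item We have spelled out three conventions that \cite{vKT} uses tacitly: $w$ is
even, so that $H$ preserves symmetry; the bounds on $V$ are locally uniform in
time; and $E_0$ is simple, as it always is for connected $\Of$.
\item The simplification has a price. Our rate of convergence \eqref{rate} is
logarithmic, whereas the method of \cite{vKT,Bos} gives powers of the small
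parameters. The theorem in \cite{vKT} does not assert a rate.
\end{enumerate}
\end{rem}

\section{Structure of the proof and the main argument}

Fix $T>0$. From now on $|t|\le T$, and $(N,\eps)$ is far enough along the sequence.
We write $X\lesssim Y$, or $X=O(Y)$, for $|X|\le CY$. The constant $C$ may depend on
$T$, the waveguide, the potentials, $\Phi_0$ and the energy bound in {\bf A4}, but
on nothing else. Pairings such as $\langle u,hv\rangle$ are understood as forms on
$H^1_0$.

Kinetic energy is measured by the self-adjoint operator $A\ge1$ on $L^2(\Omega)$
with form
\[
 \|u\|_A^2:=\|A^{1/2}u\|^2=\|u\|^2+\|Du\|^2+\eps^{-2}\langle u,h^\perp u\rangle,
 \qquad u\in H^1_0(\Omega).
\]
The mean field of the condensate is $U(r):=\int_\Omega W(r,r')|\ph(r')|^2\dd r'$.

\begin{defn}
Let $p:=|\ph(t)\rangle\langle\ph(t)|$ and $q:=1-p$. Let $P_k$ be the spectral
projection of $\sum_{j=1}^Nq_j$ for the eigenvalue $k$, and put
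$\psi_k:=P_k\psi(t)$. For $\delta>0$ define
\[
 \alpha_\delta(t):=\sum_{k=0}^NF(k)\,\|\psi_k\|^2,\qquad
 F(k):=\log\Big(1+\frac{k}{N\delta}\Big).
\]
\end{defn}

The $\psi_k$ are symmetric and mutually orthogonal, and $\psi_k=0$ for $k>N$. By
symmetry,
\begin{equation}\label{count}
 \|q_j\psi_k\|^2=\frac kN\|\psi_k\|^2,\qquad
 \|q_1\psi\|^2=\sum_k\frac kN\|\psi_k\|^2 .
\end{equation}

The theorem follows from two propositions, both proved in Section~\ref{sec:proofs}.
The first collects everything that depends on the waveguide and the scaling.

\begin{prop}\label{prop:model}
There is a sequence $\eta=\eta_{N,\eps}\to0$, independent of $t$, such that for all
$u\in H^1_0(\Omega)$ and $r'\in\Omega$:
\begin{enumerate}[\rm(a)]
\item $\int_\Omega|W(r,r')|\dd r\lesssim1$ and
$\int_\Omega|W(r,r')|\,|u(r)|^2\dd r\lesssim\|u\|_A^2$;
\item $\|\ph\|_\infty+\|\ph\|_A+\|A_1^{1/2}\psi\|\lesssim1$;
\item $\big|\langle u,(h+U)\ph-\im\dot\ph\rangle\big|\le\eta\,\|u\|_A$.
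\end{enumerate}
\end{prop}

The second is the many-body estimate. Its proof uses (a)--(c) and no geometry.

\begin{prop}\label{prop:log}
If $\delta\ge\eta+N^{-1/2}$, then
$\big|\frac{\mathrm d}{\mathrm dt}\alpha_\delta(t)\big|\lesssim1$, with a constant
independent of $\delta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
Choose $\delta:=\eta+N^{-1/2}+\|q_1\psi(0)\|^2$. Since
$\|q_1\psi\|^2=\Tr\big(p(p-\gamma_1)\big)$, assumption {\bf A4} gives $\delta\to0$.
By concavity of the logarithm,
\[
 \frac kN\log\Big(1+\frac1\delta\Big)\le F(k)\le\frac k{N\delta}\qquad(0\le k\le N).
\]
The upper bound and \eqref{count} give $\alpha_\delta(0)\le1$, so
$\alpha_\delta(t)\lesssim1$ by Proposition~\ref{prop:log}. The lower bound now gives
\begin{equation}\label{rate}
 \|q_1\psi(t)\|^2\lesssim\frac1{\log(1+1/\delta)}\to0 .
\end{equation}

The passage to density matrices is standard (cf.\ \cite[Section 2]{KP}). Put
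$\psi':=p_1\cdots p_M\psi$. From $1-p_1\cdots p_M\le q_1+\dots+q_M$ we get
$1-\|\psi'\|^2=\|\psi-\psi'\|^2\le M\|q_1\psi\|^2$. The operators
$|\psi\rangle\langle\psi|$ and $|\psi'\rangle\langle\psi'|$ differ by at most
$2\|\psi-\psi'\|$ in trace norm, and their partial traces are $\gamma_M$ and
$\|\psi'\|^2p^{\otimes M}$. Hence
\[
 \Tr|\gamma_M-p^{\otimes M}|\le3\sqrt M\,\|q_1\psi\|\to0 .
\]
Finally $\|\dot V_\eps-\dot V_0\|_\infty\lesssim\eps$ by {\bf A3}, so \eqref{balance}
shows that
\[
 \big|\tfrac{\mathrm d}{\mathrm dt}\big(E^{\psi(t)}(t)-E^{\Phi(t)}(t)\big)\big|
 \lesssim\eps+\Tr|\gamma_1-p|\to0
\]
uniformly in $|t|\le T$. Integration in time proves the last assertion.
\end{proof}

\section{Proofs of the propositions}\label{sec:proofs}

\subsection{Preliminaries}

The function $\chi$ is bounded. Indeed, by {\bf A3} it lies in the domain of the
Dirichlet Laplacian, so $\chi=(1-\Delta_{\Of})^{-1}g$ with $g\in L^2(\Of)$. The
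maximum principle gives
$|\chi|\le(1-\Delta_{\R^2})^{-1}|g|\in H^2(\R^2)\subset L^\infty(\R^2)$.

We split $u\in H^1_0(\Omega)$ as
\[
 u=\phi\chi+u^\perp,\qquad \phi(x):=\int_{\Of}\chi(y)u(x,y)\dd y .
\]
The potential $V^\perp$ is also form bounded with relative bound less than one
\cite[Theorem X.18]{RS}, and $E_0$ is simple and isolated. Thus
$\|v\|_{H^1}^2\lesssim\langle v,h^\perp v\rangle$ for all $v\in H^1_0(\Of)$
orthogonal to $\chi$. This gives the first of the bounds
\begin{equation}\label{split}
 \|u^\perp\|+\|\nabla_yu^\perp\|\lesssim\eps\|u\|_A,\qquad
 \|\phi\|_{H^1}+\|\partial_xu^\perp\|\lesssim\|u\|_A .
\end{equation}
The second follows from $\|\phi'\|^2+\|\partial_xu^\perp\|^2=\|\partial_xu\|^2$ and
$\|\partial_xu\|\lesssim\|Du\|+\|\nabla_yu\|\lesssim\|u\|_A$.

Finally, $\rho-1$, $D\rho$ and $V_\eps-V_0$ are $O(\eps)$ uniformly on $\Omega$.
Hence \eqref{form} yields
\begin{equation}\label{hA}
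 \langle u,hv\rangle=\big\langle u,\big(A-1-\tfrac14|\kappa|^2+V_0\big)v\big\rangle
 +O\big(\eps\|u\|_A\|v\|_A\big).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:model}}

\begin{proof}[Proof of {\rm(a)}]
For $g\ge0$, the substitution $z=f_\eps(r)$ gives
\begin{equation}\label{subst}
 \int_\Omega|W(r,r')|\,g(r)\dd r\lesssim\int_{\tube}|w_\mu(z-f_\eps(r'))|\,\tilde g(z)\dd z .
\end{equation}
The choice $g=1$ proves the first bound. For the second, use
$|u|^2\le2\|\phi\chi\|_\infty^2+2|u^\perp|^2$ and
$\|\phi\|_\infty^2\le\|\phi\|\|\phi'\|\lesssim\|u\|\|u\|_A$. By the H\"older and
Sobolev inequalities, \eqref{grad} and \eqref{split}, the contribution of
$|u^\perp|^2$ is at most a constant times
\[
 \|w_\mu\|_{3/2}\,\|\tilde u^\perp\|_6^2\lesssim\mu^{-1}\|\nabla\tilde u^\perp\|^2
 \lesssim\mu^{-1}\eps^2\|u\|_A^2 .
\]
Altogether
\begin{equation}\label{Wform}
 \int_\Omega|W(r,r')|\,|u(r)|^2\dd r\lesssim\|u\|\,\|u\|_A+\frac{\eps^2}\mu\|u\|_A^2 ,
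\end{equation}
and $\eps^2/\mu\to0$ by admissibility.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The bounds on $\ph$ hold because $\|\Phi\|_{H^2}\lesssim1$, $\chi\in L^\infty\cap H^1_0$
and $h^\perp\chi=0$. Put $X:=\|A_1^{1/2}\psi\|$. Using symmetry, and then \eqref{hA}
and \eqref{Wform} in the variable $r_1$, we find
\[
 E^\psi(t)=\langle\psi,h_1\psi\rangle+\tfrac12\langle\psi,W_{12}\psi\rangle
 \ge\big(1-C\eps-C\eps^2/\mu\big)X^2-CX-C .
\]
The left side is bounded above by {\bf A4} and \eqref{balance}. Hence $X\lesssim1$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Since $\langle u,\im\dot\ph\rangle=\langle\phi,\im\dot\Phi\rangle$ and $\Phi$ solves
\eqref{NLS}, it suffices to show that, uniformly in $u$ and $t$,
\begin{align}
 \langle u,h\ph\rangle&=\big\langle\phi,(-\partial_x^2+V_{\rm geom}+V_0)\Phi\big\rangle
 +O(\eps\|u\|_A),\label{lin}\\
 \langle u,U\ph\rangle&=b\,\langle\phi,|\Phi|^2\Phi\rangle+o(1)\|u\|_A .\label{nonlin}
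\end{align}
By \eqref{hA} and $h^\perp\ph=0$, the proof of \eqref{lin} reduces to computing
$\langle Du,D\ph\rangle$. As $\chi$ is real and in $H^1_0$, we have
$\langle\chi,L\chi\rangle=0$, and so
\[
 \langle D(\phi\chi),D\ph\rangle=\langle\phi',\Phi'\rangle+\|L\chi\|^2\langle\phi,|\theta'|^2\Phi\rangle .
\]
The function $\partial_xD\ph=\Phi''\chi-(\theta'\Phi)'L\chi$ is bounded in $L^2$.
Therefore \eqref{split} gives
\[
 \langle Du^\perp,D\ph\rangle=-\langle u^\perp,\partial_xD\ph\rangle
 -\langle\theta'Lu^\perp,D\ph\rangle=O(\eps\|u\|_A).
\]
This proves \eqref{lin}. For \eqref{nonlin} we distinguish the two regimes.

\emph{Moderate confinement.} The function $g:=|\ph|^2/\rho$ is bounded in
$H^1_0(\Omega)$, so $\|\nabla\tilde g\|\lesssim1$ by \eqref{grad}. Changing variables
shows that $U=\frac{N-1}N(w_\mu*\tilde g)\circ f_\eps$. With $w_0:=\int w$,
\[
 \|w_\mu*\tilde g-w_0\tilde g\|\le\int_{\R^3}|w(z)|\,\|\tilde g(\cdot-\mu z)-\tilde g\|\dd z
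 \le\mu\,\big\||z|w\big\|_1\|\nabla\tilde g\|\lesssim\mu .
\]
Pulling this back to $\Omega$ costs a factor $O(\eps^{-1})$. Hence
\[
 \big\|U\ph-w_0|\ph|^2\ph\big\|\lesssim\frac\mu\eps+\eps+\frac1N\to0 .
\]
By \eqref{split},
$w_0\langle u,|\ph|^2\ph\rangle=b\langle\phi,|\Phi|^2\Phi\rangle+O(\eps\|u\|_A)$, and
\eqref{nonlin} follows.

\emph{Strong confinement.} Here $b=0$, and we show that $\|U\|_\infty\to0$. Fix
$\ell\ge1$ and let $\mathcal B\subset\R^3$ be any ball of radius $\ell\mu$. If
$f_\eps(x,y)$ and $f_\eps(x',y')$ lie in $\mathcal B$, then
$|c(x)-c(x')|\lesssim\ell\mu$, because eventually $\eps\le\mu$. Since $\mu\to0$,
assumption {\bf A1} eventually forces $|x-x'|\lesssim\ell\mu$. Thus
$\tube\cap\mathcal B$ has volume $O(\eps^2\ell\mu)$. We use \eqref{subst} with $g=1$
and split the integral at distance $\ell\mu$ from $f_\eps(r')$, obtaining
\[
 \|U\|_\infty\lesssim\|w_\mu\|\,(\eps^2\ell\mu)^{1/2}+\int_{|z|>\ell}|w(z)|\dd z
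 \lesssim\sqrt\ell\,\frac\eps\mu+\frac1\ell .
\]
Take the limit along the sequence and then let $\ell\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:log}}

The vector $\zeta_k:=A_1^{1/2}q_1\psi_k$ is symmetric in $r_2,\dots,r_N$ and satisfies
$\sum_{j\ge2}q_j\zeta_k=(k-1)\zeta_k$. Hence the $\zeta_k$ are mutually orthogonal, and
\begin{equation}\label{count2}
 \|q_2\zeta_{k+1}\|^2=\frac k{N-1}\|\zeta_{k+1}\|^2 .
\end{equation}
Put $\sigma_k:=(\|\psi_k\|^2+\|\zeta_k\|^2)^{1/2}$. Orthogonality and
Proposition~\ref{prop:model}(b) give
\begin{equation}\label{sum}
 \sum_k\sigma_k^2=1+\|A_1^{1/2}q_1\psi\|^2\le1+\big(\|A_1^{1/2}\psi\|+\|\ph\|_A\big)^2\lesssim1 .
\end{equation}
Next, parts (a) and (b) and the Cauchy--Schwarz inequality show that
$|\int\overline{\ph(r)}\,W(r,r')u(r)\dd r|\lesssim\|u\|_A$ for every $r'$. Thus
\begin{equation}\label{op}
 \|p_1W_{12}A_1^{-1/2}\|\lesssim1,\qquad\text{and also}\qquad\|U\|_\infty\lesssim1 .
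\end{equation}

We now differentiate $\alpha_\delta$. The bounded self-adjoint operator
$B:=\im[\dot p,p]$ satisfies $\im\dot p=[B,p]$ and $B\ph=\im q\dot\ph$, because
$\dot p=\dot pp+p\dot p$ and $p\dot pp=0$. By the product rule,
$\im\dot P_k=[\sum_jB_j,P_k]$. The $P_k$ preserve the form domain $H^1_0(\Omega^N)$, so
\begin{equation}\label{deriv}
 \frac{\mathrm d}{\mathrm dt}\alpha_\delta
 =\im\sum_{k,l}\big(F(l)-F(k)\big)Z_{kl}
 =-2\sum_{k<l}\big(F(l)-F(k)\big)\operatorname{Im}Z_{kl},
\end{equation}
where, by symmetry,
\[
 Z_{kl}:=\Big\langle\psi_k,\Big(H-\sum_jB_j\Big)\psi_l\Big\rangle
 =N\langle\psi_k,(h_1-B_1)\psi_l\rangle+\frac N2\langle\psi_k,W_{12}\psi_l\rangle .
\]
Insert $p_1+q_1$ on both sides of $h_1-B_1$, and $(p_1+q_1)(p_2+q_2)$ on both sides of
$W_{12}$. Each of these two operators commutes with the $q_j$ of all other particles.
A term can therefore be nonzero only if it has exactly $l-k$ more factors $q$ on the
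right than on the left. In particular $Z_{kl}=0$ for $l>k+2$. Using the symmetry
$1\leftrightarrow2$ and $p_2W_{12}p_2=U_1-U_1q_2$, we obtain
\[
 Z_{k,k+1}=N(\mathrm I_k+\mathrm{III}_k),\qquad Z_{k,k+2}=\tfrac N2\,\mathrm{II}_k,
\]
with
\begin{align*}
 \mathrm I_k&:=\langle p_1\psi_k,(h_1+U_1-B_1)\,q_1\psi_{k+1}\rangle,\\
 \mathrm{II}_k&:=\langle p_1p_2\psi_k,W_{12}\,q_1q_2\psi_{k+2}\rangle,\\
 \mathrm{III}_k&:=\langle p_1q_2\psi_k,(W_{12}-U_1)\,q_1q_2\psi_{k+1}\rangle .
\end{align*}
We claim that
\begin{equation}\label{claim}
 |\mathrm I_k|+|\mathrm{II}_k|+|\mathrm{III}_k|
 \lesssim\Big(\frac kN+\delta\Big)\,\sigma_k(\sigma_{k+1}+\sigma_{k+2}).
\end{equation}
The logarithm is chosen to cancel the factor in front, since
\[
 0\le N\big(F(k+j)-F(k)\big)\le j\Big(\frac kN+\delta\Big)^{-1}\qquad(j=1,2).
\]
Thus \eqref{deriv}, \eqref{claim} and \eqref{sum} give
$|\frac{\mathrm d}{\mathrm dt}\alpha_\delta|\lesssim\sum_k\sigma_k(\sigma_{k+1}+\sigma_{k+2})\lesssim1$,
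which is the proposition. It remains to prove \eqref{claim}.

\begin{proof}[Proof of the bound for {\rm I}]
For $u\perp\ph$ we have $\langle u,B\ph\rangle=\langle u,\im\dot\ph\rangle$. Apply
Proposition~\ref{prop:model}(c) to $u=(q_1\psi_{k+1})(\cdot,r_2,\dots,r_N)$, and use the
Cauchy--Schwarz inequality in the remaining variables. This gives
$|\mathrm I_k|\le\eta\|\psi_k\|\|\zeta_{k+1}\|\le\delta\,\sigma_k\sigma_{k+1}$.
\end{proof}

\begin{proof}[Proof of the bound for {\rm II}]
Let $R:=(1+\delta A)^{-1/2}$ and $\xi_j:=R_1q_jW_{1j}p_1p_j\psi_k$ for $j\ge2$. By
symmetry, $\mathrm{II}_k=\langle\xi_j,R_1^{-1}q_1\psi_{k+2}\rangle$ for each $j$.
Averaging over $j$ yields
\begin{equation}\label{II}
 |\mathrm{II}_k|^2\le\Big(\frac{\|\xi_2\|^2}{N-1}+|\langle\xi_2,\xi_3\rangle|\Big)\,
 \|R_1^{-1}q_1\psi_{k+2}\|^2 .
\end{equation}
By \eqref{count} and $\delta\ge1/N$, the last factor is
\[
 \frac{k+2}N\|\psi_{k+2}\|^2+\delta\|\zeta_{k+2}\|^2
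 \lesssim\Big(\frac kN+\delta\Big)\sigma_{k+2}^2 .
\]
From $\|RA^{1/2}\|^2\le\delta^{-1}$ and the adjoint of \eqref{op} we get
$\|\xi_2\|^2\lesssim\delta^{-1}\|\psi_k\|^2\le N\delta\|\psi_k\|^2$.

For the cross term put $J:=R_1q_2W_{12}(\ph\otimes\ph)\in L^2(\Omega^2)$. By
Proposition~\ref{prop:model}(a), (b) and Schur's test, the kernel
$W(r,r')\ph(r)\ph(r')$ defines an operator of norm $O(1)$. As $\|R\|\le1$,
\begin{equation}\label{J}
 |\langle J,v\otimes u\rangle|=|\langle W_{12}(\ph\otimes\ph),Rv\otimes qu\rangle|
 \lesssim\|v\|\,\|qu\|\qquad\text{for }u,v\in L^2(\Omega).
\end{equation}
Write $p_1p_2\psi_k=\ph\otimes\ph\otimes g$ and $s=(r_4,\dots,r_N)$. Then
$\xi_2=J(r_1,r_2)g(r_3,s)$ and $\xi_3=J(r_1,r_3)g(r_2,s)$. Hence, by \eqref{J} and
\eqref{count},
\[
 \langle\xi_2,\xi_3\rangle
 =\iint\Big|\int\overline{J(r_1,r)}\,g(r,s)\dd r\Big|^2\dd r_1\dd s
 \lesssim\|p_1p_2q_3\psi_k\|^2\le\frac kN\|\psi_k\|^2 .
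\]
Inserting the three bounds into \eqref{II} gives
$|\mathrm{II}_k|\lesssim(\frac kN+\delta)\sigma_k\sigma_{k+2}$.
\end{proof}

\begin{proof}[Proof of the bound for {\rm III}]
Since $q_1q_2\psi_{k+1}=A_1^{-1/2}q_2\zeta_{k+1}$, the bounds \eqref{op} together with
\eqref{count} and \eqref{count2} give
\[
 |\mathrm{III}_k|\lesssim\|q_2\psi_k\|\,\|q_2\zeta_{k+1}\|
 \lesssim\frac kN\,\sigma_k\sigma_{k+1}.\qedhere
\]
\end{proof}

\appendix
\section{Well-posedness of the two evolutions}\label{app}

The facts recalled here are standard, and are needed already to state the theorem.

Fix $N$ and $\eps$. Since $w\in L^2(\R^3)$, the interaction is infinitesimally bounded
with respect to the Laplacian \cite[Theorem X.15]{RS}. So $H(t)$ is self-adjoint with
form domain $H^1_0(\Omega^N)$. The difference $H(t)-H(0)$ is bounded and locally
Lipschitz in norm. Hence $D(H(t))$ does not depend on $t$, and the Dyson series gives a
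unique mild solution, which preserves norm and symmetry. For $\psi(0)\in D(H(0))$,
Duhamel's formula for time differences shows that $\psi$ is locally Lipschitz. The
forcing term $(H(t)-H(0))\psi(t)$ is then locally Lipschitz too, and therefore
$\psi\in C^1(\R;L^2)\cap C(\R;D(H(0)))$; see \cite[Sections 4.2 and 6.1]{Paz}.
Differentiating $\langle\psi,H\psi\rangle$ gives the first identity in \eqref{balance}.

By {\bf A1}, {\bf A3} and interpolation, $V_{\rm geom}+V_0(t)$ is continuous in $t$ with
values in $C^2_{\rm b}(\R)$. As $H^2(\R)$ is an algebra, a contraction argument gives a
unique local solution of \eqref{NLS} in $C_tH^2\cap C^1_tL^2$. It conserves
$\|\Phi\|=1$ and satisfies the second identity in \eqref{balance}. Together with
$\|\Phi\|_4^4\le\|\Phi'\|$, this bounds $\|\Phi\|_{H^1}$ on bounded time intervals, for
either sign of $b$. Since
$\||\Phi|^2\Phi\|_{H^2}\le C\|\Phi\|_{H^1}^2\|\Phi\|_{H^2}$, Duhamel's formula and
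Gr\"onwall's lemma then bound $\|\Phi\|_{H^2}$ as well, and the solution is global.

\end{document}
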